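\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
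\numberwithin{equation}{section}

\title[Non-liftability via residues]{Non-liftability of the field of norms of the false Tate curve extension via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S15, 11S20, 13F25}
\keywords{field of norms, false Tate curve extension, liftability, residue, ramification}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Yuan recently showed that the Galois action on the field of norms of $\Qp(\zeta_{p^\infty},p^{1/p^\infty})/\Qp$ has no lift to characteristic zero commuting with a Frobenius, whatever the coefficient field. We give a short proof of this theorem and of its finite-precision form, based on the invariance of the residue of a differential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p\geq3$, a finite extension $K/\Qp$ with residue field $\mathbf{F}_q$, and an infinite, totally ramified Galois extension $L/K$ such that $\Gal(L/K)$ is a $p$-adic Lie group. The work of Sen \cite{Sen72} and of Fontaine and Wintenberger \cite{Win83} provides a local field $X_K(L)\cong\mathbf{F}_q\ls{T}$, the \emph{field of norms}, on which $\Gal(L/K)$ acts. When $L$ is the cyclotomic extension of $\Qp$, this action and the Frobenius both lift to a Cohen ring of $X_K(L)$, and the lifts commute. Fontaine's theory of $(\varphi,\Gamma)$-modules \cite{Fon90} is built on this fact.

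\subsection{Lifts of the field of norms}
Berger asked which other extensions have such a lift.

\begin{definition}[cf. {\cite[Question 1.2]{Ber14}, \cite[Definition 1.1]{Yua26}}]\label{def:lift}
Let $F/\Qp$ be a finite extension with residue field $\mathbf{F}_q$ and uniformizer $\varpi_F$, and denote by $\bfA$ the $\varpi_F$-adic completion of $\calO_F\ps{T}[1/T]$. The action of $\Gal(L/K)$ on $X_K(L)$ is \textbf{$F$-liftable} if, after identifying $X_K(L)$ with $\mathbf{F}_q\ls{T}$ by means of some uniformizer, one can find $P\in\bfA$ and $F_g\in\bfA$, for $g\in\Gal(L/K)$, with the following properties.
\begin{enumerate}
\item Modulo $\varpi_F$, the series $P$ is $T^q$ and the series $F_g$ is $g(T)$.
\item One has $F_g\circ P=P\circ F_g$ and $F_{g'}\circ F_g=F_{gg'}$ for all $g,g'$.
\end{enumerate}
\end{definition}

A lift with $P\in\calO_F\ps{T}$ can only exist for an abelian extension \cite[Theorem B]{Ber14}, and Poyeton \cite{Poy22} related such lifts to relative Lubin--Tate groups. Allowing negative powers of $T$ in $P$ makes a real difference. According to a recent preprint of Wei \cite[Theorem D]{Wei26}, the anticyclotomic $\Zp$-extension of $\mathbf{Q}_{p^2}$ has a lift, although Berger showed that it has none with $P$ a power series.

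\subsection{The false Tate curve extension}
Choose compatible systems $(\zeta_{p^n})_n$ of primitive $p^n$-th roots of unity and $(p^{1/p^n})_n$ of $p^n$-th roots of $p$. The \textbf{false Tate curve extension} is the field $\Qp^{\FT}$ that they generate over $\Qp$. Put $\Gamma\coloneqq\Gal(\Qp^{\FT}/\Qp)$ and let $\chi\colon\Gamma\to\Zp^\times$ be the cyclotomic character. The following description of $\Gamma$ is standard.

\begin{lemma}[cf. {\cite[Corollary 6.2]{Viv04}, \cite[Lemma 5.1.2]{Liu08}}]\label{lem:group}
The field $\Qp^{\FT}$ is totally ramified over $\Qp$, and $\Gamma=C\rtimes H$, where
\begin{enumerate}
\item $C=\ker\chi\cong\Zp$ is topologically generated by the element $\tau$ with $\tau(p^{1/p^n})=\zeta_{p^n}p^{1/p^n}$ for all $n$;
\item $H$ is the subgroup fixing every $p^{1/p^n}$, and $\chi$ maps it isomorphically onto $\Zp^\times$.
\end{enumerate}
Moreover $gcg^{-1}=c^{\chi(g)}$ for $g\in\Gamma$ and $c\in C$.
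\end{lemma}

We fix an element $\delta\in H$ of order $p-1$, so that $\chi(\delta)$ is a primitive root modulo $p$.

\subsection{Main results}
For $K=\Qp$, the coefficient fields in Definition \ref{def:lift} are the finite totally ramified extensions of $\Qp$. The purpose of this article is to give a short proof of the following two results of Yuan \cite[\S1.3]{Yua26}.

\begin{introthm}[Yuan]\label{thm:main}
Let $p\geq 3$, and let $F$ be any finite totally ramified extension of $\Qp$. Then the action of $\Gamma$ on $X_{\Qp}(\Qp^{\FT})$ is not $F$-liftable.
\end{introthm}

The second result is more precise: it involves only $\tau$ and $\delta$, and only a finite precision.

\begin{proposition}[Yuan]\label{prop:finite}
Let $F$ be as in Theorem \ref{thm:main}, with ramification index $e$, and identify $X_{\Qp}(\Qp^{\FT})$ with $\Fp\ls{T}$ by means of any uniformizer. Then $T^p$, $\tau(T)$ and $\delta(T)$ have no lifts $P,F_\tau,F_\delta$ in $(\calO_F/\varpi_F^{e+1})\ls{T}$ such that both $F_\tau$ and $F_\delta$ commute with $P$ under composition.
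\end{proposition}

\subsection{Strategy of the proof and earlier work}
Differentiating the commutation relations shows that a lift would give a nonzero differential $\omega$ on $\Fp\ls{T}$ fixed by $\tau$ (Section \ref{sec:diff}). Since the residue is invariant under automorphisms, $(\tau z-z)\omega$ then has residue zero for every Laurent series $z$. But the ramification numbers of $\tau$ (Section \ref{sec:ram}) are such that $\tau z-z$ can have any prescribed valuation, with $z$ a power of a product of conjugates of $T$ (Section \ref{sec:res}). So $z$ can be chosen to make $(\tau z-z)\omega$ have a simple pole, which is a contradiction.

The construction of $\omega$ is Yuan's \cite[Lemmas 2.4(1) and 4.1]{Yua26}, who was inspired by the appendix of Nori and Srinivas to \cite{MS87}; we prove again the part that we need. From there the two proofs diverge. The one in \cite{Yua26} distinguishes two cases according to the $\varpi_F$-adic valuation of $P'$. In one case it puts all the iterates $\tau^{p^k}$ into normal form. In the other it uses the exactness of $\omega$, orbit sums, and a compactness and descent argument for approximate invariants. Our contribution is to replace both cases by the residue computation of Proposition \ref{prop:res}. The products of conjugates that enter this computation come from Sen \cite{Sen69}.

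The ramification numbers of $\tau$ are not new: in \cite[Proposition 5.1]{Yua26} they are read off from Viviani's determination \cite{Viv04} of the ramification groups of the finite layers. We derive them directly from the discriminant of $X^{p^n}-p$. Besides Lemma \ref{lem:group}, the proof therefore quotes only the invariance of the residue and three standard facts of ramification theory, each stated where it is used.

\subsection{Notation}
\begin{itemize}
\item We identify $X_{\Qp}(\Qp^{\FT})$ with $\bfE\coloneqq\Fp\ls{T}$ by means of an arbitrary uniformizer, which is never changed. The $T$-adic valuation is $v_T$, and a prime denotes $\dd/\dd T$.
\item For a continuous automorphism $g$ of $\bfE$, put $f_g\coloneqq g(T)$, so that $g(x)=x\circ f_g$. Let $\lambda_g\in\Fp^\times$ be the linear coefficient of $f_g$, and let $i(g)\coloneqq v_T(f_g/T-1)$ be the \textbf{ramification number} of $g$. The map $g\mapsto\lambda_g$ is a homomorphism, and $\lambda_g=1$ if and only if $i(g)\geq1$.
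\item A differential is an element of $\bfE\,\dd T$. We put $g(a\,\dd T)\coloneqq g(a)f_g'\,\dd T$ and $\ord(a\,\dd T)\coloneqq v_T(a)$, and $\Res(a\,\dd T)$ is the coefficient of $T^{-1}$ in $a$.
\item We put $\bfR\coloneqq\bfA/\varpi_F^{e+1}\bfA=(\calO_F/\varpi_F^{e+1})\ls{T}$. A bar denotes reduction from $\bfR$ to $\bfE$.
\end{itemize}

\section{Finite-precision lifts and invariant differentials}\label{sec:diff}

We recall how composition in $\bfR$ is defined. If $G\in\bfR$ and $0<v_T(\overline G)<\infty$, then $G$ is the sum of a nilpotent element and of a positive power of $T$ times an invertible power series. So $G$ is invertible and $G^j\to0$ in the $T$-adic topology. Hence $Q\mapsto Q\circ G$ is a continuous $\calO_F$-algebra endomorphism of $\bfR$, compatible with reduction. The chain rule holds for monomials $Q$, and so for all $Q$ by continuity.

\begin{lemma}\label{lem:h}
Let $P\in\bfR$ be a lift of $T^p$. There is an $h\in\bfE^\times$ such that
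\begin{equation}\label{eq:h}
g(h)=(f_g')^{p-1}h
\end{equation}
for every $g\in\Gamma$ such that $f_g$ has a lift $G\in\bfR$ with $G\circ P=P\circ G$.
\end{lemma}

\begin{proof}
The coefficient of $T^{p-1}$ in $P'$ is $p$ times a unit, so it is nonzero modulo $\varpi_F^{e+1}$. We can therefore write $P'=\varpi_F^sQ$ with $s\leq e$ and $h\coloneqq\overline Q\neq0$. Differentiating $G\circ P=P\circ G$ gives
\[
\varpi_F^s\bigl((G'\circ P)\,Q-(Q\circ G)\,G'\bigr)=0.
\]
As $s\le e$, an element of $\bfR$ killed by $\varpi_F^s$ has reduction zero. Thus $f_g'(T^p)\,h=g(h)f_g'$. Now $f_g'(T^p)=(f_g')^p$, because the coefficients lie in $\Fp$, and we divide by $f_g'\neq0$.
\end{proof}

\begin{lemma}\label{lem:omega}
Assume that $\lambda_\tau=1$ and that $\lambda_\delta$ generates $\Fp^\times$. If some $h\in\bfE^\times$ satisfies \eqref{eq:h} for $g=\tau$ and $g=\delta$, then $\tau$ fixes a nonzero differential.
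\end{lemma}

\begin{proof}
After scaling, $h\in T^m(1+T\Fp\ps{T})$ for some integer $m$. The leading coefficients in \eqref{eq:h} for $g=\delta$ give $\lambda_\delta^m=\lambda_\delta^{p-1}=1$, so $p-1$ divides $m$. By Hensel's lemma, $h=a^{1-p}$ for some $a\in\bfE^\times$.

For $g=\tau$, equation \eqref{eq:h} now says that $\tau(a)f_\tau'/a$ is a $(p-1)$-st root of unity. This element is congruent to $1$ modulo $T$ because $\lambda_\tau=1$, so it equals $1$. Thus $\tau$ fixes $a\,\dd T$.
\end{proof}

\section{The residue obstruction}\label{sec:res}

In any characteristic, the residue of a differential does not depend on the choice of uniformizer \cite[Chapter II, nos. 7 and 11]{Ser88}. Equivalently, $\Res(\sigma\eta)=\Res(\eta)$ for every differential $\eta$ and every continuous automorphism $\sigma$ of $\bfE$.

\begin{proposition}\label{prop:res}
Let $\sigma$ be a continuous automorphism of $\bfE$ of infinite order with $\lambda_\sigma=1$. Suppose that $\sigma$ fixes a nonzero differential $\omega$, and put $n\coloneqq-1-\ord(\omega)$. Then
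\[
v_p\bigl(n-i(\sigma^{p^k})\bigr)\neq k\qquad\text{for every }k\geq0.
\]
\end{proposition}

\begin{proof}
Put $d\coloneqq i(\sigma^{p^k})$, a positive integer, and suppose that $n-d=p^kr$ with $r$ an integer prime to $p$. The element
\[
z\coloneqq\bigl(T\cdot\sigma(T)\cdots\sigma^{p^k-1}(T)\bigr)^r
\]
has valuation $p^kr$, and $\sigma(z)/z=(\sigma^{p^k}(T)/T)^r$. Since $p\nmid r$, we get $v_T(\sigma(z)/z-1)=d$, that is, $v_T(\sigma(z)-z)=p^kr+d=n$. Hence $(\sigma(z)-z)\omega$ has order exactly $-1$, and its residue is nonzero. But this differential equals $\sigma(z\omega)-z\omega$, whose residue is zero.
\end{proof}

\begin{remark}
Sen's congruences $i(\sigma^{p^k})\equiv i(\sigma^{p^{k-1}})\pmod{p^k}$ \cite[Theorem 1]{Sen69} and induction on $k$ turn Proposition \ref{prop:res} into the statement that $i(\sigma^{p^k})\equiv n\pmod{p^{k+1}}$ for all $k$. In particular, \cite[Proposition 4.3]{Yua26} remains true without the hypothesis that $\omega$ is exact. We do not use this.
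\end{remark}

\section{Ramification in the false Tate curve extension}\label{sec:ram}

Let $\Gamma^t$, for $t>-1$, be the ramification subgroups of $\Gamma$ in the upper numbering. They are normal and open \cite{Sen72}, and $\Gamma^t=\Gamma$ for $t\leq0$. Put $\psi(t)\coloneqq\int_0^t[\Gamma:\Gamma^s]\,\dd s$. We use the following standard facts.
\begin{enumerate}
\item[(R1)] For $g\in\Gamma$ and $t>0$, one has $g\in\Gamma^t$ if and only if $i(g)\geq\psi(t)$. This is the compatibility of the field of norms with ramification \cite[Corollaire 3.3.4]{Win83}; see also \cite[Theorem 2.2]{Kea18}.
\item[(R2)] For $t>0$, one has $\chi(\Gamma^t)=1+p^{\lceil t\rceil}\Zp$ \cite[Chapter IV, \S\S3--4]{Ser79}.
\item[(R3)] If $U\subset\Gamma$ is an open subgroup with fixed field $M$, then
\[
v_p(\disc(M/\Qp))=\int_{-1}^\infty\bigl([\Gamma:U]-[\Gamma:\Gamma^tU]\bigr)\,\dd t.
\]
Indeed, both sides equal the Artin conductor of the permutation representation on $\Gamma/U$ \cite[Chapter VI, \S2]{Ser79}; the integrand is the codimension of its $\Gamma^t$-invariants.
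\end{enumerate}

\begin{proposition}\label{prop:ram}
For every $k\geq0$,
\begin{equation}\label{eq:dk}
d_k\coloneqq i(\tau^{p^k})=\frac{2p^{2k+2}+p-1}{p+1}.
\end{equation}
In particular, $\tau$ acts on $\bfE$ with infinite order and $\lambda_\tau=1$. Moreover, $\lambda_\delta$ generates $\Fp^\times$.
\end{proposition}

\begin{proof}
We first split $\Gamma^t$. Let $c\in C$ and $\gamma\in H$ with $c\gamma\in\Gamma^t$. By normality, $\Gamma^t$ contains $\delta(c\gamma)\delta^{-1}(c\gamma)^{-1}=c^{\chi(\delta)-1}$. As $p\geq3$, the exponent is a unit of $\Zp$, so $\Gamma^t$ contains $c$ and hence $\gamma$. Thus $\Gamma^t=(C\cap\Gamma^t)(H\cap\Gamma^t)$. Writing $[C:C\cap\Gamma^t]=p^{a(t)}$, we obtain from (R2)
\begin{equation}\label{eq:index}
[\Gamma:\Gamma^t]=(p-1)\,p^{\lceil t\rceil-1}\,p^{a(t)}\qquad(t>0).
\end{equation}

Next we find $t_k\coloneqq\sup\{t:\tau^{p^k}\in\Gamma^t\}=\sup\{t:a(t)\leq k\}$. The fixed field of $C^{p^n}H$ is $\Qp(p^{1/p^n})$. Its discriminant is that of the Eisenstein polynomial $X^{p^n}-p$, so (R3) and the splitting of $\Gamma^t$ give
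\[
(n+1)p^n-1=\int_{-1}^\infty\bigl(p^n-p^{\min(n,a(t))}\bigr)\,\dd t.
\]
The integrands for $n=k+1$ and $n=k$ differ by $p^{k+1}-p^k$ where $a(t)\leq k$, and agree elsewhere. Subtracting, we find $(k+2)p^{k+1}-(k+1)p^k=(p^{k+1}-p^k)(t_k+1)$, that is,
\[
t_k=k+1+\frac1{p-1}.
\]

Finally, $d_k=\psi(t_k)$ by (R1), and it remains to integrate \eqref{eq:index}. Put $t_{-1}\coloneqq1/(p-1)$. The index is $p-1$ on $(0,t_{-1})$, so $\psi(t_{-1})=1$. For $k\geq0$, it is $(p-1)p^{2k}$ on $(t_{k-1},k+1)$ and $(p-1)p^{2k+1}$ on $(k+1,t_k)$. These two intervals have lengths $(p-2)/(p-1)$ and $1/(p-1)$, so
\[
\psi(t_k)-\psi(t_{k-1})=(p-2)p^{2k}+p^{2k+1}=2(p-1)p^{2k}.
\]
Hence $d_k=1+2(p-1)(1+p^2+\dots+p^{2k})$, which is \eqref{eq:dk}.

If $\lambda_\delta^j=1$, then $i(\delta^j)\geq1=\psi(t_{-1})$, so $\chi(\delta)^j\equiv1\pmod p$ by (R1) and (R2). This forces $p-1\mid j$, which proves the last assertion.
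\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Suppose that $P$, $F_\tau$ and $F_\delta$ exist. By Lemmas \ref{lem:h} and \ref{lem:omega}, which apply thanks to Proposition \ref{prop:ram}, $\tau$ fixes a nonzero differential $\omega$. Put $n\coloneqq-1-\ord(\omega)$. The integer
\[
N\coloneqq(p+1)n-(p-1)
\]
is nonzero, since $p+1$ does not divide $p-1$. Let $k\coloneqq v_p(N)$. By \eqref{eq:dk},
\[
(p+1)(n-d_k)=N-2p^{2k+2},
\]
so $v_p(n-d_k)=k$. This contradicts Proposition \ref{prop:res} for $\sigma=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a lift as in Definition \ref{def:lift}, the images of $P$, $F_\tau$ and $F_\delta$ in $\bfR$ would violate Proposition \ref{prop:finite}.
\end{proof}

\begin{remark}
For $p\geq5$ the element $\delta$ can be dropped from Proposition \ref{prop:finite}: no lift of $f_\tau$ to $\bfR$ commutes with a lift of $T^p$. To see this, pass to $\Fp\ls{S}$ with $S^{p-1}=T$, and extend $\tau$ so that $\tau(S)/S\equiv1\pmod S$. The ramification numbers become $(p-1)d_k$, and the valuation of the series $h$ of Lemma \ref{lem:h} becomes divisible by $p-1$. The proof of Lemma \ref{lem:omega} then yields a $\tau$-invariant differential $a\,\dd T\neq0$ on $\Fp\ls{S}$ without using $\delta$. One concludes as above with $N=(p+1)n-(p-1)^2$, which is nonzero because $(p-1)^2\equiv4\not\equiv0\pmod{p+1}$.
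\end{remark}

\end{document}
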